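\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Lgp}{L_{\mathrm{gp}}}
\newcommand{\wt}{\widetilde}
\begin{document}

\title{Finite axiomatizability of relatively free pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a finitely generated non-abelian free pro-$p$ group and $N\neq1$ any closed normal subgroup of infinite index. We prove that $F/\gamma_{c+1}(N)$ is finitely axiomatizable among all profinite groups when $p$-adic powers are allowed in the language, and we determine exactly when they can be omitted. In particular, every finitely generated non-abelian free soluble pro-$p$ group is characterized by one sentence of the language of groups.
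\end{abstract}

\section{Introduction}

Nies, Segal and Tent asked whether a finitely generated non-abelian free pro-$p$ group is determined, among profinite groups, by a single first-order sentence (\cite{NST}, Problem 3). We answer the corresponding question for the free groups of all polynilpotent varieties, as part of a theorem that applies to a cover of every finitely generated infinite pro-$p$ group. First we fix some terminology.

\begin{itemize}
\item $\Lgp$ is the language of groups. The language $L_{p}$ has in addition a function symbol for each power map $g\mapsto g^{\lambda}$, $\lambda\in\Zp$, as in \cite{NST}.

\item A profinite group $G$ is \emph{finitely axiomatizable} (FA) with respect to a language $L$ if some $L$-sentence has $G$ as its only profinite model, up to topological isomorphism.

\item $F$ is the free pro-$p$ group on $x_{1},\ldots,x_{d}$, where $d\geq2$. A \emph{word} is an ordinary, finite, group word in the $x_{i}$. For a closed normal subgroup $N$ of $F$ we write $N_{i}$ for the closure of $\gamma_{i}(N)$.

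\item $N$ is \emph{recursively generated} if it is the closed normal subgroup generated by a recursively enumerable set of words.

\item $\mathcal{F}(G)$ is the set of finite continuous images of $G$. By numbering multiplication tables we regard it as a subset of $\mathbb{N}$.
\end{itemize}

\begin{theorem}
\label{main}Let $N\neq1$ be a closed normal subgroup of infinite index in $F$, let $c\geq1$, and put $G=F/N_{c+1}$.

\emph{(i)} $G$ is FA with respect to $L_{p}$.

\emph{(ii)} $G$ is FA with respect to $\Lgp$ if and only if $\mathcal{F}(G)$ is definable without parameters in second-order arithmetic. This is the case whenever $N$ is recursively generated.
\end{theorem}

Let $\mathfrak{N}_{c}$ be the variety of nilpotent groups of class at most $c$. Taking for $N$ the closed verbal subgroup belonging to $\mathfrak{N}_{c_{2}}\cdots\mathfrak{N}_{c_{k}}$, we obtain

\begin{corollary}
\label{poly}Let $k\geq2$ and $c_{1},\ldots,c_{k}\geq1$. The $d$-generator free pro-$p$ group of the variety $\mathfrak{N}_{c_{1}}\cdots\mathfrak{N}_{c_{k}}$ is FA with respect to $\Lgp$. In particular, so is the $d$-generator free soluble pro-$p$ group of derived length $k$.
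\end{corollary}

Under a mild hypothesis on $F/N$ the method also deals with central extensions.

\begin{theorem}
\label{central}Let $N$ and $c$ be as in Theorem \ref{main}, and assume that $F/N$ has a non-periodic abelian normal subgroup. Let $K$ be a closed subgroup with $[N_{c+1},F]\leq K\leq N_{c+1}$. Then $F/K$ is FA with respect to $L_{p}$. If $N$ and $K$ are recursively generated then it is FA with respect to $\Lgp$.
\end{theorem}

This applies to the free groups of the varieties centre-by-$\mathfrak{N}_{c_{1}}\cdots\mathfrak{N}_{c_{k}}$ with $k\geq2$.

\medskip

\noindent\textbf{Remarks}

\begin{enumerate}
\item The closest earlier work is Segal's paper \cite{S2}. It shows that the $2$-generator free centre-by-metabelian and $\mathfrak{N}_{2}$-by-abelian pro-$p$ groups are FA, building on the free metabelian case (see \cite{S2}, Theorem 2.1). The question of free $\mathfrak{N}_{c}$-by-abelian groups in general is raised there, and Corollary \ref{poly} settles it. Non-abelian free nilpotent pro-$p$ groups are FA by \cite{NST}, Theorem 5.16.

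\item If $N$ is open then $G$ is virtually nilpotent, and Segal's analogue of Lasserre's theorem (\cite{S1}, Theorem 1.2) applies. For $c\geq2$ the centre of each open subgroup is periodic modulo its derived group, so $G$ is FA. For $c=1$ it is infinite and virtually abelian, so it is not FA. Thus for \emph{every} $N\neq1$, the group $F/N_{c+1}$ is FA with respect to $L_{p}$ if and only if it is not virtually abelian.

\item Theorem \ref{main} does not require $F/N$ to be soluble, finitely presented, or itself FA. Hence every finitely generated pro-$p$ group is the quotient, by an abelian normal subgroup, of a group that is FA with respect to $L_{p}$. If $N$ is the normal closure of $x_{d}$ and $c=1$, we find that the pro-$p$ wreath product of $\Zp$ by a free pro-$p$ group on $d-1$ generators is FA with respect to $\Lgp$.

\item The proof uses arithmetic inside $G$. This route to finite axiomatizability is due to Khelif \cite{Kh}, who treated abstract free metabelian groups by bi-interpreting them with $\mathbb{Z}$; see also \cite{KM}. We do not bi-interpret $G$ with anything. Instead we code finite sequences in a module by the Chinese remainder theorem, as G\"{o}del did for integers. The coding is only approximate, but compactness makes it exact enough to evaluate recursively built closed sets (\S\ref{coding}). A single sentence can then say which of these sets contain the identity, and this information determines $G$ (\S\ref{proofmain}).

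\item \textbf{Problem}: the original question of \cite{NST} is the case $N=1$, and it is \emph{not} answered here. Our argument needs a non-trivial abelian normal subgroup, and the sentences obtained for the groups $F/N_{c+1}$ do not combine into one sentence for $F$.
\end{enumerate}

\section{Initial observations\label{obs}}

Commutator subgroups, power subgroups and powers of ideals are understood to be closed. Groups act on the right. \emph{Definable} means definable by an $\Lgp$-formula with parameters. The letters $x_{i}$ also denote the images of the $x_{i}$ in quotients of $F$. Put
\[
\kappa(g_{0},\ldots,g_{d})=g_{0}^{p}[g_{1},x_{1}]\cdots[g_{d},x_{d}].
\]
If $U$ is a closed normal subgroup of a pro-$p$ group $Q$ generated by $x_{1},\ldots,x_{d}$, then
\begin{equation}
\begin{split}
[U,Q]&=\{[u_{1},x_{1}]\cdots[u_{d},x_{d}]\mid u_{i}\in U\},\\
[U,Q]U^{p}&=\{\kappa(u_{0},\ldots,u_{d})\mid u_{i}\in U\}.
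\end{split}
\label{width}
\end{equation}
For the first equality see \cite{W}, \S1.2; the second follows because $U/[U,Q]$ is abelian. The subgroups $P_{1}(Q)=Q$, $P_{r+1}(Q)=[P_{r}(Q),Q]P_{r}(Q)^{p}$ are open and form a base of neighbourhoods of $1$. By (\ref{width}), every element of $Q$ has the form $z\kappa(g_{0},\ldots,g_{d})$ with $z$ in the finite set of words
\[
\mathcal{T}=\{x_{1}^{n_{1}}\cdots x_{d}^{n_{d}}\mid0\leq n_{i}<p\}.
\]

From now on $N$, $c$ and $G$ are as in Theorem \ref{main}, and
\[
E=N/N_{c+1},\qquad A=N_{c}/N_{c+1},\qquad H=G/A.
\]
We write $A$ additively when viewing it as a module.

We need some standard facts about free pro-$p$ groups (see \cite{RZ}, Chapter 7). A pro-$p$ group $Q$ is free if and only if $H^{2}(Q,\mathbb{F}_{p})=0$. Closed subgroups of free groups are free, and a non-abelian free group has no non-trivial abelian normal subgroup. So $N$ is free and non-abelian. We also use two theorems of Magnus, in their pro-$p$ form.

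\begin{itemize}
\item[(M1)] The $F/N$-module $N/N_{2}$ embeds in $\Zp[[F/N]]^{d}$ (\cite{NSW}, \S5.6).

\item[(M2)] $\Zp[[N]]$ is the ring of power series in the non-commuting variables $y-1$, where $y$ runs over a basis of $N$. If $J$ is its augmentation ideal, then $N\cap(1+J^{i})=N_{i}$, and $J^{i}/J^{i+1}$ is naturally isomorphic to the $i$th completed tensor power of $N/N_{2}$.
\end{itemize}

\noindent For finitely generated free groups (M2) is classical (cf. \cite{MKS}, Chapter 5). The general case follows on taking inverse limits.

Suppose that $h\in F\smallsetminus N$, and put $F_{h}=\overline{\langle h\rangle}N$. The image of $N$ in the Frattini quotient of $F_{h}$ is a complement to that of $\overline{\langle h\rangle}$. Therefore the free group $F_{h}$ has a basis, converging to $1$, of the form
\begin{equation}
\{h\}\cup Y,\qquad Y\subseteq N. \label{basis}
\end{equation}
Here $Y\neq\varnothing$, since $N$ is non-abelian.

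\begin{lemma}
\label{free}Let $h\in F$ have infinite order modulo $N$, and put $C=\overline{\langle h\rangle}$. Under conjugation, $J/J^{c+1}$ is isomorphic to a Cartesian power of the module $\Zp[[C]]$. In particular $\mathrm{C}_{E}(h)=1$.
\end{lemma}

\begin{proof}
In the notation (\ref{basis}), $N$ is the kernel of the retraction $F_{h}\rightarrow C$ that kills $Y$. So $N/N_{2}\cong\Zp[[C]]^{Y}$. By (M2), $J^{i}/J^{i+1}$ is a Cartesian power of $\Zp[[C^{i}]]$, where $C$ acts by translation through the diagonal subgroup of $C^{i}$. The diagonal is a direct factor, so $\Zp[[C^{i}]]$ is a Cartesian power of $\Zp[[C]]$. Such powers are projective profinite modules, and hence the filtration of $J/J^{c+1}$ splits.

The last claim holds because $\Zp[[C]]$ is a domain and $g\mapsto g-1$ maps $E$ injectively and equivariantly into $J/J^{c+1}$.
\end{proof}

\begin{lemma}
\label{cent}There is a finite subset $\mathbf{e}$ of $N$ such that, for all $g\in F$ and $i\geq1$,
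\[
g\in N_{i}\Longleftrightarrow[g,e]\in N_{i+1}\text{ for every }e\in\mathbf{e}.
\]
\end{lemma}

\begin{proof}
Put $Q=F/N$. Suppose that an infinite closed subgroup $B$ of $Q$ fixes $\mu\in\Zp[[Q]]$. If $U^{\prime}\leq U$ are open normal subgroups of $Q$, then the coefficients of the image of $\mu$ in $\Zp[Q/U]$ are divisible by $|B\cap U:B\cap U^{\prime}|$. This index can be made arbitrarily large, so $\mu=0$. By (M1), every non-trivial element of $N/N_{2}$ therefore has finite stabilizer in $Q$.

Next let $hN$ have order $p$, and choose a basis (\ref{basis}). Map $F_{h}$ to $C_{p}\wr C_{p}$ by sending $h$ to a generator of the top group, one element $y\in Y$ to a generator of a coordinate subgroup, and the rest of $Y$ to $1$. Then $N$ maps into the abelian base group, and $y$ and $y^{h}$ have different images. So $h$ acts non-trivially on $N/N_{2}$. It follows that $Q$ acts faithfully on $N/N_{2}$, and that some finite subset of $N/N_{2}$ has trivial pointwise stabilizer.

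Let $\mathbf{e}$ consist of representatives for this subset, together with two distinct members $y,y^{\prime}$ of a basis of $N$. The forward implication is clear. Conversely, suppose that $[g,e]\in N_{i+1}$ for all $e\in\mathbf{e}$. Then $g\in N$. If $g\in N_{j}\smallsetminus N_{j+1}$ with $j<i$, then by (M2) the degree $j$ component of $g-1$ is non-zero and commutes with both $y-1$ and $y^{\prime}-1$. This is impossible: a homogeneous series of degree $j$ that commutes with one of the variables is a scalar multiple of the $j$th power of that variable.
\end{proof}

Consequently
\begin{equation}
A=\mathrm{C}_{G}(\mathbf{e}),\qquad E=\{g\in G\mid[g,e_{1},\ldots,e_{c}]=1\text{ for all }e_{1},\ldots,e_{c}\in\mathbf{e}\}. \label{AE}
\end{equation}
These formulae define closed sets in any profinite group.

\begin{lemma}
\label{x}There exists $x\in G$ such that $X:=\mathrm{C}_{G}(x)=\overline{\langle x\rangle}\cong\Zp$ and $X\cap E=1$.
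\end{lemma}

\begin{proof}
Periodic pro-$p$ groups are locally finite, by Zelmanov's theorem \cite{Z}. So some $h\in G$ has infinite order modulo $E$. Put $X=\mathrm{C}_{G}(h)$. Then $X\cap E=1$ by Lemma \ref{free}.

Let $F_{1}$ be the inverse image of $XE$ in $F$, and let $D$ be a central extension of $C_{p}$ by $X$. As $F_{1}$ is free, the map $F_{1}\rightarrow F_{1}/N\cong X$ lifts to $D$. The lift sends $N$ into $C_{p}$, so it kills $N_{c+1}$. Its restriction to $X\leq F_{1}/N_{c+1}$ splits the extension. Thus $H^{2}(X,\mathbb{F}_{p})=0$ and $X$ is free. Since $1\neq h\in\mathrm{Z}(X)$, we have $X\cong\Zp$. Take $x$ to be a generator of $X$; then $X\leq\mathrm{C}_{G}(x)\leq\mathrm{C}_{G}(h)=X$.
\end{proof}

Put $\Lambda=\Zp[[X]]=\Zp[[T]]$, where $T=x-1$. This is a unique factorization domain, and we write $\mathfrak{m}$ for its maximal ideal. The next lemma makes most of $E$ into a $\Lambda$-module.

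\begin{lemma}
\label{module}There are an integer $m\geq1$, a definable closed subset $M$ of $E$ invariant under conjugation, and a definable operation $+$ on $M$, with the following properties.

\emph{(i)} The map $g\mapsto g^{m}$ is an injection of $E$ into $M$.

\emph{(ii)} With $X$ acting by conjugation, $(M,+)$ is topologically isomorphic to a non-zero closed submodule of a Cartesian power $V$ of $\Lambda$.
\end{lemma}

\begin{proof}
Put $V=J/J^{c+1}$. This is a Cartesian power of $\Lambda$ by Lemma \ref{free}. Define $\ell:E\rightarrow V$ by
\[
\ell(g)=c!\log g=c!\sum_{i=1}^{c}(-1)^{i-1}(g-1)^{i}/i.
\]
This map is continuous and $G$-equivariant, and $\ell(g^{n})=n\ell(g)$ for $n\in\mathbb{Z}$. It is injective, because $\exp$ inverts $\log$ in the nilpotent algebra $V\otimes\mathbb{Q}$.

Consider the abstract free nilpotent group of class $c$ on two generators $g,h$, with a Mal'cev basis $b_{1},\ldots,b_{k}$. In its Mal'cev completion,
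\[
\exp(\log g+n\log h)=b_{1}^{q_{1}(n)}\cdots b_{k}^{q_{k}(n)}
\]
for certain polynomials $q_{j}$ with rational coefficients, and $q_{j}(0)\in\mathbb{Z}$. Choose $m\geq1$ so that all the $q_{j}(m)$ are integers. We obtain an ordinary two-variable group word $v$ such that
\begin{equation}
\ell(v(g,h))=\ell(g)+m\ell(h)\qquad(g,h\in E). \label{lie}
\end{equation}
Hence the relation $\ell(g)+\ell(h)=\ell(f)$ on $E$ is definable: it is equivalent to $v(g^{m},h)=f^{m}$. Now put
\[
M=\{g\in E\mid\ell(g)+\ell(E)\subseteq\ell(E)\}.
\]
This set is definable, closed and $G$-invariant, and by (\ref{lie}) it contains every $m$th power. Since $\ell(E)=-\ell(E)$, the set $\ell(M)$ is an additive subgroup of $V$. Transfer its addition to $M$.
\end{proof}

We identify $M$ with $\ell(M)$. By (\ref{AE}) and Lemma \ref{module}, we have definable continuous injections
\begin{equation}
A\rightarrow M,\quad a\mapsto a^{m};\qquad H\rightarrow M^{|\mathbf{e}|},\quad gA\mapsto\bigl((e^{g})^{m}\bigr)_{e\in\mathbf{e}}. \label{inj}
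\end{equation}

\section{Coding finite sequences\label{coding}}

For $1\neq s=x^{\lambda}\in X$ let $\nu(s)$ be the $p$-adic valuation of $\lambda$. Put
\[
\omega_{j}=x^{p^{j}}-1,\qquad\phi_{j}=\omega_{j+1}/\omega_{j}\qquad(j\geq0).
\]
Then $s-1$ is a unit multiple of $\omega_{\nu(s)}$. The $\phi_{j}$ are Eisenstein polynomials in $T$ of distinct degrees, so they are pairwise non-associate primes of $\Lambda$.

For $f,g\in\Lambda$ with $g\neq0$ we have
\begin{equation}
Mf\subseteq Mg\Longleftrightarrow g\mid f. \label{div}
\end{equation}
Indeed, some coordinate projection maps $M$ onto a non-zero ideal of $\Lambda$. If $b$ is the greatest common divisor of its elements, then $Mf\subseteq Mg$ implies $bg\mid bf$. The converse is clear.

\begin{lemma}
\label{arith}The map $\nu:X\smallsetminus\{1\}\rightarrow\mathbb{N}$ interprets $(\mathbb{N},+,\cdot)$ in $G$.
\end{lemma}

\begin{proof}
By (\ref{div}), $\nu(s)\leq\nu(s^{\prime})$ if and only if $M(s^{\prime}-1)\subseteq M(s-1)$. Also
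\[
(x^{\lambda}-1)(x^{\mu}-1)-(x-1)(x^{\rho}-1)\equiv(\lambda\mu-\rho)T^{2}\pmod{T^{3}}.
\]
So (\ref{div}), with $g=T^{3}$, shows that the relation $\rho=\lambda\mu$ between $x^{\lambda},x^{\mu},x^{\rho}$ is definable. Taking valuations, we see that addition on $\mathbb{N}$ is definable.

The relation $u\in M\phi_{j}$ between $u\in M$ and $j\in\mathbb{N}$ is definable, since it says that $u(s-1)\in M(s^{p}-1)$ when $\nu(s)=j$. Fix $u_{0}\in M$ with a non-zero coordinate $b$, and choose $j_{0}$ so that $\phi_{j}\nmid b$ for all $j\geq j_{0}$. Put
\[
S(u)=\{n\in\mathbb{N}\mid u\in M\phi_{n+j_{0}}\}.
\]
Every finite set $S\subseteq\mathbb{N}$ has this form: take $u=u_{0}\prod_{n\in S}\phi_{n+j_{0}}$. Now a positive integer $k$ divides $l$ if and only if, for some $u$, the set $S(u)$ contains $l$ and every non-zero $n\in S(u)$ satisfies $n\geq k$ and $n-k\in S(u)$. So divisibility is definable. Finally, multiplication is definable from addition and divisibility, because $n^{2}+n=\operatorname{lcm}(n,n+1)$.
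\end{proof}

Let $r,n\geq1$. A \emph{code of length $n$ and precision $r$} is a triple $(u,s,s^{\prime})$ with
\[
u\in M,\qquad s,s^{\prime}\in X\smallsetminus\{1\},\qquad rn\leq\nu(s)\leq\nu(s^{\prime}).
\]
For $0\leq j<n$ put $f_{j}=\omega_{r(j+1)}/\omega_{rj}$. The $j$th \emph{entry} of the code is the set
\[
B_{j}=\Bigl\{a\in M\Bigm|u-a\,\frac{s^{\prime}-1}{s-1}\in Mf_{j}\Bigr\}.
\]
Each $t-1$ with $1\neq t\in X$ acts injectively on $M$, so the divisions can be cleared. Thus the relation $a\in B_{j}$ is definable, uniformly in $a$, $j$, $r$, $n$ and the code.

\begin{lemma}
\label{code}\emph{(i)} Two elements of the same entry of a code of precision $r$ are congruent modulo $V\mathfrak{m}^{r}$.

\emph{(ii)} Given $r$ and $a_{0},\ldots,a_{n-1}\in M$, there is a code of length $n$ and precision $r$ with $a_{j}\in B_{j}$ for all $j$.
\end{lemma}

\begin{proof}
Write $s^{\prime}=s^{\lambda}$, where $0\neq\lambda\in\Zp$. Since $f_{j}$ divides $s-1$, we have $(s^{\prime}-1)/(s-1)\equiv\lambda\pmod{f_{j}}$. So
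\[
B_{j}=\{a\in M\mid\lambda a\equiv u\pmod{Mf_{j}}\}.
\]

(i) If $a,a^{\prime}\in B_{j}$ then $\lambda(a-a^{\prime})\in Vf_{j}$. The module $V/Vf_{j}$ is a Cartesian power of $\Lambda/f_{j}\Lambda$, which is a free $\Zp$-module. Hence $a-a^{\prime}\in Vf_{j}$. Finally $f_{j}\in\mathfrak{m}^{r}$, being a product of $r$ of the $\phi_{i}$.

(ii) The $f_{j}$ are monic, and pairwise coprime in $\mathbb{Q}[T]$. So there exist a positive integer $\lambda$ and polynomials $\varepsilon_{j}\in\mathbb{Z}[T]$ with $\varepsilon_{j}\equiv\lambda\pmod{f_{j}}$ and $\varepsilon_{j}\equiv0\pmod{f_{i}}$ for $i\neq j$. Take $u=\sum a_{j}\varepsilon_{j}$, $s=x^{p^{rn}}$ and $s^{\prime}=s^{\lambda}$.
\end{proof}

We now turn this approximate coding into an exact statement.

\begin{itemize}
\item A \emph{sort} is a definable closed section of $G$ that admits a definable continuous injection into some $M^{k}$. By (\ref{inj}), both $A$ and $H$ are sorts.

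\item An \emph{operation} is a definable closed relation $R\subseteq Y_{1}\times\cdots\times Y_{n}\times Y$ between sorts, where $n\geq0$. It acts on subsets $S_{i}\subseteq Y_{i}$ by
\[
R(S_{1},\ldots,S_{n})=\{y\in Y\mid(y_{1},\ldots,y_{n},y)\in R\text{ for some }y_{i}\in S_{i}\}.
\]
An operation with $n=0$ is just a subset of $Y$, and is called a \emph{constant}.

\item Given finitely many operations, a \emph{term} is a formal expression $R(\tau_{1},\ldots,\tau_{n})$, where $R$ is one of them and the $\tau_{i}$ are shorter terms of the appropriate sorts. Its \emph{value} is defined recursively by
\begin{equation}
[R(\tau_{1},\ldots,\tau_{n})]=R([\tau_{1}],\ldots,[\tau_{n}]). \label{rec}
\end{equation}
\end{itemize}

\noindent Values are closed sets. We identify terms with their G\"{o}del numbers.

\begin{proposition}
\label{terms}For any finite family of operations, the relation $y\in[\tau]$ between an element $y$ and a number $\tau$ is definable in $G$.
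\end{proposition}

\begin{proof}
Lemma \ref{code} applies equally to $M^{k}\leq V^{k}$. So we may assume that the sorts are closed subsets of $M$, and that the operations are closed relations on $M$.

View $\tau$ as a tree with nodes $0,\ldots,n-1$ and root $0$. Each node $j$ carries an operation $R_{j}$ and has an ordered list of children $j_{1},\ldots,j_{l}$. These data are computable from $\tau$. Then $y\in[\tau]$ if and only if there exist $a_{0}=y,a_{1},\ldots,a_{n-1}\in M$ with
\begin{equation}
(a_{j_{1}},\ldots,a_{j_{l}},a_{j})\in R_{j}\quad\text{for every node }j. \label{label}
\end{equation}
We claim that this is equivalent to the following condition, which is definable by Lemma \ref{arith}:

\begin{itemize}
\item[$(\ast)$] for every $r\geq1$ there is a code of length $n$ and precision $r$ such that $y\in B_{0}$ and, for every node $j$, the set $R_{j}$ meets $B_{j_{1}}\times\cdots\times B_{j_{l}}\times B_{j}$.
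\end{itemize}

Lemma \ref{code}(ii) shows that $y\in[\tau]$ implies $(\ast)$. Conversely, assume $(\ast)$. For each $r$ choose such a code, and choose an element $a_{j}^{(r)}$ in each entry, with $a_{0}^{(r)}=y$. By Lemma \ref{code}(i), the tuple $(a_{j_{1}}^{(r)},\ldots,a_{j_{l}}^{(r)},a_{j}^{(r)})$ is congruent modulo $V\mathfrak{m}^{r}$ to a member of $R_{j}$. Let $a_{j}$ be the limit of the $a_{j}^{(r)}$ along a fixed non-principal ultrafilter. Every neighbourhood of $0$ in $V$ contains $V\mathfrak{m}^{r}$ for all large $r$, and $R_{j}$ is closed. So (\ref{label}) holds.
\end{proof}

As a first application, the function $\mathrm{pow}:n\mapsto x^{n}$ from $\mathbb{N}$ to $X$ is definable. To see this, use the sort $H$, with multiplication and the constants $\{1\}$ and $\{xA\}$, and recall that $X\cap A=1$.

\section{Proof of Theorem \ref{main}\label{proofmain}}

Put $\delta_{0}=p$ and $\delta_{i}=x_{i}-1$ for $1\leq i\leq d$, regarded as operators on $A$. We apply Proposition \ref{terms} to the following operations.

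\begin{itemize}
\item On $H$: the constants $\{1\}$, $\{x_{i}A\}$, $E/A$ and $H$; multiplication; inversion; and $\kappa$.

\item On $A$: the constant $A$; addition; and the maps $a\mapsto a\delta_{i}$ for $0\leq i\leq d$.

\item From $H^{d+1}$ to $A$: for each $z\in\mathcal{T}$, the relation
\[
\theta_{z}=\{(g_{0}A,\ldots,g_{d}A,a)\mid g_{i}\in G,\ a=z\kappa(g_{0},\ldots,g_{d})\in A\}.
\]
\end{itemize}

\noindent Each word $w$ gives a term with value $\{wA\}$. By (\ref{width}), the terms
\[
\Pi_{1}=H,\qquad\Pi_{r+1}=\kappa(\Pi_{r},\ldots,\Pi_{r})
\]
have values $P_{r}(H)$. For each of the sorts $H$ and $A$ there is also a term whose value is the set of $p^{n}$th powers in that sort: apply $\kappa(-,1,\ldots,1)$, respectively $\delta_{0}$, $n$ times.

These operations, and hence the values of terms, make sense in any group with distinguished elements $x_{1},\ldots,x_{d}$ and distinguished subgroups $A\leq E$, where $A$ is abelian and normal. The \emph{diagram} of such a structure is the set of those terms whose value contains the identity element. For \emph{any} closed normal subgroup $N^{\ast}$ of $F$, write $\mathcal{D}(N^{\ast})$ for the diagram of
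\[
G^{\ast}=F/N_{c+1}^{\ast},\qquad E^{\ast}=N^{\ast}/N_{c+1}^{\ast},\qquad A^{\ast}=N_{c}^{\ast}/N_{c+1}^{\ast}.
\]

All the formulae constructed so far have their parameters among $x_{1},\ldots,x_{d}$, $x$ and $\mathbf{e}$. Let $\wt{G}$ be a profinite group with chosen elements in place of these parameters. We use a tilde for the sets that the same formulae define in $\wt{G}$. In particular $\wt{A}$ and $\wt{E}$ are given by (\ref{AE}) and $\wt{X}$ is the centralizer of $x$, so all three are closed. Consider the following conditions. Each of them is first-order and holds in $G$; for (A2), use Lemmas \ref{free} and \ref{x} and the fact that $[A,G]A^{p}\neq A$.

\begin{itemize}
\item[(A1)] $\wt{A}$ is an abelian normal subgroup, and $\wt{E}$ is a subgroup that contains and centralizes $\wt{A}$. Every element of $\wt{G}$ has the form $z\kappa(g_{0},\ldots,g_{d})$ with $z\in\mathcal{T}$.

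\item[(A2)] $\wt{X}$ is abelian and non-trivial, has no element of order $p$, and each of its elements is $x^{i}s^{p}$ for some $0\leq i<p$ and $s\in\wt{X}$. If $1\neq s\in\wt{X}$ then $s-1$ is injective on $\wt{A}$, and $p\wt{A}+\wt{A}(s-1)\neq\wt{A}$.

\item[(A3)] The formulae of Lemma \ref{arith} define a model of Robinson's arithmetic on a quotient set of $\wt{X}\smallsetminus\{1\}$. Its zero is the class consisting of the elements that are not $p$th powers in $\wt{X}$, and the successor of the class of $s$ is the class of $s^{p}$.

\item[(A4)] $\mathrm{pow}$ is a function from this model to $\wt{X}$, with $\mathrm{pow}(0)=1$ and $\mathrm{pow}(n+1)=\mathrm{pow}(n)x$ for all $n$.

\item[(A5)] The formula of Proposition \ref{terms} satisfies (\ref{rec}), for each of the operations $R$ and all terms $\tau_{i}$ of the appropriate sorts.

\item[(A6)] In each of $\wt{H}=\wt{G}/\wt{A}$ and $\wt{A}$, only the identity belongs, for every $n$, to the value of the term for $p^{n}$th powers.
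\end{itemize}

\begin{lemma}
\label{standard}Suppose that the profinite group $\wt{G}$ satisfies \emph{(A1)--(A6)}. Then:

\emph{(i)} $\wt{X}=\overline{\langle x\rangle}\cong\Zp$, and the model in \emph{(A3)} is the standard model $\mathbb{N}$, with $x^{\lambda}$ representing the valuation of $\lambda$;

\emph{(ii)} a fixed formula in $r$ and $s=x^{\lambda}$ expresses that $r$ belongs to
\[
\mathrm{dig}(s):=\{r\in\mathbb{N}\mid\text{the }r\text{th }p\text{-adic digit of }\lambda\text{ is non-zero}\};
\]

\emph{(iii)} the formula of Proposition \ref{terms} defines the true values of terms in $\wt{G}$;

\emph{(iv)} $\wt{G}$ is a pro-$p$ group generated by $x_{1},\ldots,x_{d}$.
\end{lemma}

\begin{proof}
(i) The first step is a variant of \cite{S1}, Lemma 4.5. Suppose that $s\neq1$ lies in a Sylow pro-$q$ subgroup of $\wt{X}$, where $q\neq p$. It acts coprimely and without non-zero fixed points on the pro-$p$ component of $\wt{A}$, so $s-1$ is surjective on that component. The other components are $p$-divisible. Thus $\wt{A}=p\wt{A}+\wt{A}(s-1)$, contrary to (A2). So $\wt{X}$ is a pro-$p$ group, and (A2) now shows that $\wt{X}=\overline{\langle x\rangle}\cong\Zp$.

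If $\lambda$ has valuation $n$ then $x^{\lambda}$ is the $p^{n}$th power of an element that is not a $p$th power. By (A3) it represents the numeral $n$. Hence every element of the model is a numeral, and the model is standard.

(ii) By (i) and (A4), $\mathrm{pow}(n)=x^{n}$ for all $n$. Now $r\in\mathrm{dig}(s)$ if and only if there exists $n$ with $p^{r}\leq n<p^{r+1}$ such that $sx^{-n}$ is either $1$ or represents a number greater than $r$.

(iii) This follows from (i) and (A5), by induction on the length of the term.

(iv) An element of a pro-$q$ subgroup with $q\neq p$ is a $p^{n}$th power for every $n$. So (iii) and (A6) show that $\wt{H}$ and $\wt{A}$ are pro-$p$ groups, and therefore so is $\wt{G}$. By (A1), the $x_{i}$ generate $\wt{G}$ modulo its Frattini subgroup.
\end{proof}

The next result is the main step. Its hypothesis only lists certain closed sets as containing or missing the identity, but this is enough to exclude all proper quotients.

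\begin{proposition}
\label{rigid}Suppose that the profinite group $\wt{G}$ satisfies \emph{(A1)--(A6)}, and that its diagram equals $\mathcal{D}(N^{\ast})$ for some closed normal subgroup $N^{\ast}$ of $F$. Then $x_{i}\mapsto x_{i}$ defines an isomorphism $G^{\ast}=F/N_{c+1}^{\ast}\rightarrow\wt{G}$.
\end{proposition}

\begin{proof}
By Lemma \ref{standard}(iv) there is an epimorphism $\pi:F\rightarrow\wt{G}$ with $\pi(x_{i})=x_{i}$. Let $w$ be a word. The term $w^{-1}\Pi_{r}$ lies in $\mathcal{D}(N^{\ast})$ if and only if $w\in P_{r}(F)N_{c}^{\ast}$. It lies in the diagram of $\wt{G}$ if and only if $w\in P_{r}(F)\pi^{-1}(\wt{A})$. Words are dense in $F$, so these two open subgroups coincide. Intersecting over $r$ gives $\pi^{-1}(\wt{A})=N_{c}^{\ast}$. The terms $w^{-1}\Pi_{r}\cdot(E/A)$ show in the same way that $\pi^{-1}(\wt{E})=N^{\ast}$.

As $\wt{E}$ centralizes $\wt{A}$, it follows that $\pi$ kills $N_{c+1}^{\ast}$. So $\pi$ induces an epimorphism $G^{\ast}\rightarrow\wt{G}$, again denoted $\pi$, whose kernel lies in $A^{\ast}$. It maps each operation into the corresponding operation of $\wt{G}$. Hence it maps the value of each term in $G^{\ast}$ into the value of that term in $\wt{G}$.

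Suppose that $0\neq b\in\ker\pi$. We shall construct a term of sort $A$ whose value in $G^{\ast}$ contains $b$ but not $0$. Its value in $\wt{G}$ will contain $\pi(b)=0$. So the two diagrams will differ, a contradiction. For the rest of the proof, values are taken in $G^{\ast}$.

Put
\[
A^{(0)}=A^{\ast},\qquad A^{(n+1)}=\sum_{i=0}^{d}A^{(n)}\delta_{i}.
\]
By (\ref{width}) we have $A^{(n+1)}=[A^{(n)},G^{\ast}](A^{(n)})^{p}$, so these are closed normal subgroups with trivial intersection. Choose $n$ with $b\in A^{(n)}\smallsetminus A^{(n+1)}$. Then
\[
b=\sum_{\mu}a_{\mu}\mu\qquad(a_{\mu}\in A^{\ast}),
\]
where $\mu$ runs over the monomials of length $n$ in the non-commuting symbols $\delta_{0},\ldots,\delta_{d}$.

Fix $\mu$, and write $a_{\mu}=z\kappa(g_{0},\ldots,g_{d})$ with $z\in\mathcal{T}$ and $g_{i}\in G^{\ast}$. For each $r$ choose words $w_{i}\equiv g_{i}\pmod{P_{r}(G^{\ast})}$, and put
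\[
\tau_{\mu,r}=\theta_{z}(w_{0}\Pi_{r},\ldots,w_{d}\Pi_{r}).
\]
Then
\[
[\tau_{\mu,r}]=A^{\ast}\cap\{z\kappa(g_{0}^{\prime},\ldots,g_{d}^{\prime})\mid g_{i}^{\prime}\in g_{i}P_{r}(G^{\ast})A^{\ast}\}.
\]
These compact sets contain $a_{\mu}$ and decrease as $r$ increases. By compactness, each element of their intersection has the form $z\kappa(g_{0}^{\prime},\ldots,g_{d}^{\prime})$ with $g_{i}^{\prime}\in g_{i}A^{\ast}$. But $A^{\ast}/A^{(1)}$ is central in $G^{\ast}/A^{(1)}$ and is killed by $p$. So multiplying the arguments of $\kappa$ by elements of $A^{\ast}$ does not change its value modulo $A^{(1)}$. Therefore
\[
\bigcap_{r}[\tau_{\mu,r}]\subseteq a_{\mu}+A^{(1)}.
\]

Now form the term $\tau_{r}=\sum_{\mu}\tau_{\mu,r}\,\mu$. Its value contains $b$ for every $r$. Using compactness once more,
\[
\bigcap_{r}[\tau_{r}]=\sum_{\mu}\Bigl(\bigcap_{r}[\tau_{\mu,r}]\Bigr)\mu\subseteq b+A^{(n+1)}.
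\]
This coset does not contain $0$. Hence $0\notin[\tau_{r}]$ for some $r$, and $\tau_{r}$ is the required term.
\end{proof}

It remains to specify the diagram by a sentence. In each case below, the axiom for $G$ is obtained by conjoining the stated condition with (A1)--(A6) and quantifying existentially over the parameters.

\medskip

\begin{proof}[Proof of Theorem \ref{main}(i)]
Choose $\lambda\in\Zp$ with $\mathrm{dig}(x^{\lambda})=\mathcal{D}(N)$. Impose the $L_{p}$-condition
\begin{equation}
\text{for every term }\tau:\quad[\tau]\text{ contains the identity}\Longleftrightarrow\tau\in\mathrm{dig}(x^{\lambda}). \label{diag}
\end{equation}
This holds in $G$. By Lemma \ref{standard}, any profinite model has diagram $\mathcal{D}(N)$. By Proposition \ref{rigid}, it is isomorphic to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A closed normal subgroup $N^{\ast}$ of $F$ is determined by the set
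\[
W(N^{\ast})=\{(w,r)\mid w\text{ is a word and }w\in N^{\ast}P_{r}(F)\},
\]
which we regard as a subset of $\mathbb{N}$. The finite groups $F/P_{r}(F)$ can be computed from $r$. Being of the form $W(N^{\ast})$ is therefore an arithmetical property of a subset of $\mathbb{N}$: the set must describe a normal subgroup of each $F/P_{r}(F)$, each of these mapping onto the previous one.

From $W(N^{\ast})$ one can compute the finite groups $G^{\ast}/P_{r}(G^{\ast})$, together with the images in them of $A^{\ast}$, $E^{\ast}$ and the $x_{i}$. So $\mathcal{F}(G^{\ast})$ is arithmetical in $W(N^{\ast})$, uniformly in $N^{\ast}$. The same holds for $\mathcal{D}(N^{\ast})$. Indeed, by (\ref{label}), the condition $\tau\in\mathcal{D}(N^{\ast})$ says that a certain finite system of equations has a solution in $G^{\ast}$, with some of the unknowns restricted to $A^{\ast}$ or $E^{\ast}$. By compactness this happens if and only if the system has such a solution in every $G^{\ast}/P_{r}(G^{\ast})$.

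In particular, if $N$ is recursively generated then $W(N)$ is recursively enumerable, and $\mathcal{F}(G)$ and $\mathcal{D}(N)$ are arithmetical.

Assume that $\mathcal{F}(G)$ is definable in second-order arithmetic. Then so is the following property of a set $\mathcal{D}\subseteq\mathbb{N}$:
\[
\text{there exists }N^{\ast}\text{ with }\mathcal{D}(N^{\ast})=\mathcal{D}\text{ and }\mathcal{F}(F/N_{c+1}^{\ast})=\mathcal{F}(G).
\]
In a profinite model of (A1)--(A6), every subset of $\mathbb{N}$ equals $\mathrm{dig}(s)$ for some $s\in\wt{X}$. So quantifiers over sets can be replaced by quantifiers over $\wt{X}$, and an $\Lgp$-formula expresses that the diagram has the displayed property. This formula holds in $G$. By Proposition \ref{rigid}, any profinite model is isomorphic to some $F/N_{c+1}^{\ast}$ having the same finite images as $G$. A finitely generated profinite group is determined by its finite images (\cite{RZ}, \S3.2), so the model is isomorphic to $G$.

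Conversely, suppose that $G$ is axiomatized by the $\Lgp$-sentence $\sigma$. Let $K$ range over the closed normal subgroups of $F$. Elements of $F/K$ are represented by Cauchy sequences of words, and equality and multiplication are arithmetical in $W(K)$. So the statement $F/K\models\sigma$ is a second-order property of $W(K)$. A finite group belongs to $\mathcal{F}(G)$ if and only if it belongs to $\mathcal{F}(F/K)$ for some $K$ with $F/K\models\sigma$. This is a second-order definition of $\mathcal{F}(G)$.
\end{proof}

\section{Central extensions}

We now prove Theorem \ref{central}. Choose $u\in G$ whose image in $G/E$ has infinite order and lies in an abelian normal subgroup.

\begin{lemma}
\label{Gsort}$G$ is itself a sort.
\end{lemma}

\begin{proof}
For every $g\in G$ we have $[u^{g},u]\in E$. Consider the definable continuous map
\[
g\mapsto\Bigl(\bigl((e^{g})^{m}\bigr)_{e\in\mathbf{e}},\ [u^{g},u]^{m}\Bigr)\in M^{|\mathbf{e}|+1}.
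\]
By (\ref{inj}), two elements with the same image have the form $g$ and $ga$, with $a\in A$. Now $u^{ga}=u^{g}b$, where $b=a(1-u^{g})\in A$ in module notation. Since $E$ centralizes $A$,
\[
[u^{ga},u]=[u^{g},u]\cdot[b,u].
\]
So $a(1-u^{g})(u-1)=0$. Both $u^{g}$ and $u$ have infinite order modulo $E$, and Lemma \ref{free} gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
We have $\mathrm{Z}(G)\leq X\cap A=1$. So the centre of $F/K$ is $N_{c+1}/K$, and the central quotient is $G$. Define
\[
S=\{(g_{1}N_{c+1},\ldots,g_{d}N_{c+1})\mid g_{i}\in F,\ [g_{1},x_{1}]\cdots[g_{d},x_{d}]\in K\}\subseteq G^{d}.
\]
The condition depends only on the cosets $g_{i}N_{c+1}$. The set $S$ is closed, and it is definable in $F/K$. Being closed, it is determined by
\[
\mathcal{S}=\{(w_{1},\ldots,w_{d},r)\mid S\text{ meets }w_{1}P_{r}(G)\times\cdots\times w_{d}P_{r}(G)\},
\]
where the $w_{i}$ are words. We regard $\mathcal{S}$ as a subset of $\mathbb{N}$.

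By Lemma \ref{Gsort} we may add $G$ to our sorts, with the constants $\{1\}$, $\{x_{i}\}$ and $G$, and with multiplication, inversion and $\kappa$. The cosets $wP_{r}(G)$ are then values of terms, so they are uniformly definable by Proposition \ref{terms}.

Consider the following conditions on a profinite group $\Gamma$ with chosen parameters. They all hold in $F/K$; for (B2), use (\ref{width}) and the inclusion $N_{c+1}\leq[F,F]$.

\begin{itemize}
\item[(B1)] $\Gamma/\mathrm{Z}(\Gamma)$ satisfies (A1)--(A6), has diagram $\mathcal{D}(N)$, and also satisfies (A5) for the new operations.

\item[(B2)] Every element of $\mathrm{Z}(\Gamma)$ has the form $[g_{1},x_{1}]\cdots[g_{d},x_{d}]$.

\item[(B3)] Let $S_{\Gamma}$ be the image in $(\Gamma/\mathrm{Z}(\Gamma))^{d}$ of the set of solutions of $[g_{1},x_{1}]\cdots[g_{d},x_{d}]=1$. Then $S_{\Gamma}$ meets the product of the values of the terms for $w_{1}P_{r}(G),\ldots,w_{d}P_{r}(G)$ if and only if $(w_{1},\ldots,w_{d},r)\in\mathcal{S}$.
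\end{itemize}

\noindent These conditions can be written in $L_{p}$, by coding $\mathcal{D}(N)$ and $\mathcal{S}$ with $p$-adic integers as in (\ref{diag}). If $N$ and $K$ are recursively generated, they can be written in $\Lgp$, because both sets are then arithmetical. For $\mathcal{D}(N)$ this was shown above. For $\mathcal{S}$, compactness shows that $(w_{1},\ldots,w_{d},r)\in\mathcal{S}$ if and only if, for every $r^{\prime}\geq r$, there exist $g_{i}\in w_{i}P_{r}(F)$ with $[g_{1},x_{1}]\cdots[g_{d},x_{d}]\in KP_{r^{\prime}}(F)$.

Suppose that $\Gamma$ satisfies (B1)--(B3). By Proposition \ref{rigid} we may identify $\Gamma/\mathrm{Z}(\Gamma)$ with $G$, respecting the $x_{i}$. So $\Gamma$ is the direct product of a pro-$p$ group and a central pro-$p^{\prime}$ group, and the latter is trivial by (B2). Also by (B2), $\mathrm{Z}(\Gamma)$ lies in the Frattini subgroup, so the $x_{i}$ generate $\Gamma$. Thus $\Gamma=F/K_{1}$ for some closed normal subgroup $K_{1}\leq N_{c+1}$.

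By (B1), the new terms have their true values in $\Gamma/\mathrm{Z}(\Gamma)$. So (B3) says that the closed sets $S_{\Gamma}$ and $S$ meet the same basic open sets, whence $S_{\Gamma}=S$. In other words, a product $[g_{1},x_{1}]\cdots[g_{d},x_{d}]$ in $F$ belongs to $K_{1}$ if and only if it belongs to $K$. Both subgroups lie in $[F,F]$, which by (\ref{width}) consists of such products. Hence $K_{1}=K$, and $\Gamma\cong F/K$.
\end{proof}

\end{document}
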